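\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathop{\mathbb{E}}}

\title[Short proofs of Fourier growth bounds]{Short proofs of the Fourier growth bounds for bounded functions on the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Iyer, Rao, Reis, Rothvoss and Yehudayoff bounded $\|f_\ell\|_\infty$ and $\|\hat f_\ell\|_1$, where $f_\ell$ is the degree $\ell$ part of a function $f:\{\pm1\}^n\to[-1,1]$ of degree $d$. We give short, self-contained proofs of both bounds. The first, with its exact Chebyshev constant, is obtained by factoring one polynomial with real roots. The second follows from the case $\ell=1$ of the first, and its factor $e^{\binom{\ell+1}{2}}$ drops to $e^{3(\ell-1)/2}$. The inequalities of Markov and of Bohnenblust and Hille, on which the later proofs rest, are not assumed.
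\end{abstract}

\maketitle

\section{Introduction}

Many models of computation give rise to bounded polynomials of low degree. Estimates on the coefficients of such polynomials lead to learning algorithms and pseudorandom generators~\cite{OD,CHHL}. This note is about two of these estimates, and about how little is needed to prove them.

For $S\subseteq[n]$, let $\chi_S(x):=\prod_{j\in S}x_j$. We identify $f:\{\pm1\}^n\to\R$ with its multilinear expansion $\sum_S\hat f(S)\cdot\chi_S(x)$, so that $f$ can be evaluated anywhere in $\R^n$. The part of $f$ at \emph{level} $\ell$ is
$$f_\ell(x):=\sum_{|S|=\ell}\hat f(S)\cdot\chi_S(x),$$
and we measure it in two ways:
$$\|f_\ell\|_\infty:=\max_{x\in\{\pm1\}^n}|f_\ell(x)|,
\qquad
\|\hat f_\ell\|_1:=\sum_{|S|=\ell}|\hat f(S)|.$$

The main theorems of Iyer, Rao, Reis, Rothvoss and Yehudayoff~\cite{IRRRY} bound both quantities when $f$ is bounded and has degree $d$. The level one case goes back to Filmus, Hatami, Keller and Lifshitz~\cite{FHKL}. Figure~\ref{fig} lists the proofs for general $\ell$ and their ingredients.

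\begin{figure}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|p{9.3cm}|l}
Norm & The proof relies on & Ref.\\
\hline\hline
$\|f_\ell\|_\infty$ & A trigonometric filter, Newton's inequalities, unimodality, convolution & \cite{IRRRY}\\
 & Markov's coefficient inequality & \cite{DMP,EI}\\
 & Factoring a polynomial with real roots & here\\
\hline
$\|\hat f_\ell\|_1$ & The first bound at every level, random restrictions, the inequalities of Khintchine and Jensen, Stirling's formula & \cite{IRRRY}\\
 & The first bound at every level, the Bohnenblust--Hille inequality & \cite{EI}\\
 & The first bound at level one, a Riesz product & here
\end{tabular}
\caption{Proofs of the two bounds}\label{fig}
\end{figure}

The simplest earlier proofs that we know are those of Eskenazis and Ivanisvili~\cite{EI}. For $\|f_\ell\|_\infty$, they restrict $f$ to a line through the origin and quote V.~A.~Markov's bound on the coefficients of a polynomial that is bounded on $[-1,1]$; see \cite{Markov} and \cite[p.~248]{BE}. The same argument appears in earlier work of Defant, Masty{\l}o and P\'erez~\cite[Lemma~1.3]{DMP}. The quoted inequality holds all of the difficulty, since it is equivalent to the bound being proved (see Section~\ref{sec:examples}). For $\|\hat f_\ell\|_1$, they also quote the Bohnenblust--Hille inequality of~\cite{DMP}, whose proof uses hypercontractivity, Blei's inequality and polarization. The constant in that inequality was recently shown to be polynomial in the degree~\cite{Iva,STV}.

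\subsection{Results}

Let $T_k$ be the Chebyshev polynomial of degree $k$, defined by $T_k(\cos\theta)=\cos(k\theta)$, and let $C(k,\ell)$ be its coefficient of $t^\ell$. The first statement is \cite[Theorem~1]{IRRRY}.

\begin{theorem}\label{thm:infty}
Let $f:\{\pm1\}^n\to[-1,1]$ have degree at most $d$, and let $0\le\ell\le d$. If $k$ is the element of $\{d-1,d\}$ with the same parity as $\ell$, then
$$\|f_\ell\|_\infty\le|C(k,\ell)|.$$
\end{theorem}

For $\ell\geq1$, the standard formula for these coefficients~\cite{Rivlin} and the AM--GM inequality give
$$|C(k,\ell)|=\frac{k}{\ell!}\cdot\prod_{j=1}^{\ell-1}(k+\ell-2j)\le\frac{d^\ell}{\ell!}.$$
In particular, $\|f_1\|_\infty\le d$. This special case is enough for the second bound.

\begin{theorem}\label{thm:l1}
Let $f:\{\pm1\}^n\to[-1,1]$ have degree at most $d$, where $d\ge1$. For every $\ell\ge1$,
$$\|\hat f_\ell\|_1\le d^\ell\cdot(e^3n)^{\frac{\ell-1}{2}}.$$
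\end{theorem}

Since $\frac{3(\ell-1)}{2}\le\binom{\ell+1}{2}$, this implies the bound $n^{\frac{\ell-1}{2}}\cdot d^\ell\cdot e^{\binom{\ell+1}{2}}$ of \cite[Theorem~3]{IRRRY}. The heavier tools of~\cite{EI} give a still better dependence on $\ell$.

\subsection{Outline}

Section~\ref{sec:prelim} proves two standard facts. Sections~\ref{sec:infty} and~\ref{sec:l1} contain the proofs of Theorems~\ref{thm:infty} and~\ref{thm:l1}. Section~\ref{sec:examples}, on which the proofs do not depend, shows that Theorem~\ref{thm:infty} is sharp and implies Markov's inequality.

\subsection{Techniques}

Theorem~\ref{thm:infty} comes down to the observation that nothing cancels when a product $\prod_j(t^2-r_j^2)$ with real $r_j\neq0$ is multiplied out. We subtract from $T_k$ a multiple of the even or odd part of $t\mapsto f(tx)$. As long as the multiplier is less than $1$ in absolute value, the difference factors in this way. So no such multiple can cancel the coefficient $C(k,\ell)$, and this is what the theorem asserts.

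The restriction to a line is taken from~\cite{DMP,EI}. Counting sign changes against $T_k$ is Chebyshev's idea, and passing to the even or odd part is a standard step in proofs of Markov's inequality (see \cite{Natanson,Rivlin,RS} for textbook treatments). The proofs that we know then need a further tool. Some use Descartes' rule of signs, and compare the number of monomials with the number of positive roots. Others use Lagrange interpolation, and determine the signs of the weights. Our saving over that route is the removal of this stage: once the roots are found, the coefficient is read off from them. This is a shortening of a classical argument, and given the age of Markov's inequality we do not claim that it has never been noticed.

For Theorem~\ref{thm:l1}, we keep the plan of~\cite{IRRRY}, which is to lower the level by one at a cost of about $\sqrt n$. There, the step is made by fixing a random set of about $n/\ell$ variables, and the size and position of this set must then be controlled. We instead move \emph{every} variable a $1/\ell$ fraction of the way toward a point $y$, and keep the part that is linear in $y$. The resulting function is bounded by the level one case of Theorem~\ref{thm:infty}, and its coefficients are given by an exact formula. Separating one block of variables in this manner is familiar from polarization and decoupling~\cite{OOS,OZ,DMP}.

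\section{Preliminaries}\label{sec:prelim}

\begin{fact}\label{fact:solid}
If $|f|\le1$ on $\{\pm1\}^n$, then $|f|\le1$ on $[-1,1]^n$.
\end{fact}

\begin{proof}
Given $y\in[-1,1]^n$, let $Z_1,\dotsc,Z_n\in\{\pm1\}$ be independent with $\E[Z_j]=y_j$. By multilinearity, $f(y)=\E[f(Z)]$.
\end{proof}

The next fact is a weak form of Khintchine's inequality. We include the classical proof by a Riesz product, a device that goes back to Salem and Zygmund (see~\cite{Blei}).

\begin{fact}\label{fact:signs}
If $a\in\R^n$ and $Y\sim\{\pm1\}^n$ is uniform, then
$$\sum_{j}|a_j|\le\sqrt{en}\cdot\E\Big[\Big|\sum_{j}a_jY_j\Big|\Big].$$
\end{fact}

\begin{proof}
By symmetry, we may assume that all $a_j\ge0$. The complex random variable $W:=\prod_{j=1}^n(1+iY_j/\sqrt n)$ satisfies $|W|=(1+1/n)^{n/2}\le\sqrt e$ and $\E[W\cdot Y_j]=i/\sqrt n$. Hence
\[
\frac{1}{\sqrt n}\sum_ja_j=\Big|\E\Big[W\cdot\sum_ja_jY_j\Big]\Big|\le\sqrt e\cdot\E\Big[\Big|\sum_ja_jY_j\Big|\Big].\qedhere
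\]
\end{proof}

\section{Bounding $\|f_\ell\|_\infty$}\label{sec:infty}

\begin{proof}[Proof of Theorem~\ref{thm:infty}]
For $\ell=0$, the claim is that $|\hat f(\emptyset)|\le1$. So assume that $\ell\ge1$, in which case $k\ge\ell\ge1$. Fix $x\in\{\pm1\}^n$, and let
$$p(t):=\frac{f(tx)+(-1)^\ell f(-tx)}{2}=\sum_{j\equiv\ell\ (\mathrm{mod}\ 2)}f_j(x)\cdot t^j.$$
This polynomial has degree at most $k$, and $|p|\le1$ on $[-1,1]$ by Fact~\ref{fact:solid}.

Let $|\lambda|<1$ and $q:=T_k-\lambda p$. At the $k+1$ points $\cos(j\pi/k)$ with $0\le j\le k$, the polynomial $T_k$ takes the values $(-1)^j$, so $q$ strictly alternates in sign. Thus $q$ has $k$ distinct real roots. Like $T_k$ and $p$, it has degree at most $k$ and satisfies $q(-t)=(-1)^kq(t)$. Its nonzero roots therefore come in $m=\lfloor k/2\rfloor$ pairs $\pm r_j$, and
$$q(t)=c\cdot t^{k-2m}\cdot\prod_{j=1}^m(t^2-r_j^2)\qquad\text{with } c\neq0.$$
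Comparing the coefficients of $t^\ell$,
$$C(k,\ell)-\lambda\cdot f_\ell(x)=\pm c\sum_{\substack{J\subseteq[m]\\|J|=(k-\ell)/2}}\ \prod_{j\in J}r_j^2\ \neq\ 0.$$
This holds whenever $|\lambda|<1$, so $|f_\ell(x)|\le|C(k,\ell)|$.
\end{proof}

\begin{remark}
The same observation proves the statement about real-rooted polynomials that underlies the filter in \cite[Theorem~8]{IRRRY}. Let $P(z)=\sum_{j=0}^dc_jz^j$ be monic with all roots positive, let $r$ be a root, and let $0\le s<d$. The coefficient of $z^s$ in $P(z)/(z-r)$ is $r^{-s-1}\sum_{j>s}c_jr^j$. The quotient is also monic with all roots positive, so $\sum_{j>s}c_jr^j$ has sign $(-1)^{d-s-1}$.
\end{remark}

\section{Bounding $\|\hat f_\ell\|_1$}\label{sec:l1}

\begin{proof}[Proof of Theorem~\ref{thm:l1}]
We use induction on $\ell$. Taking $x_j$ to be the sign of $\hat f(\{j\})$ shows that $\|\hat f_1\|_1=\|f_1\|_\infty$, which is at most $d$ by Theorem~\ref{thm:infty}.

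Now let $\ell\ge2$. For fixed $x\in\{\pm1\}^n$, the function
$$y\mapsto f\Big(\big(1-\tfrac1\ell\big)\cdot x+\tfrac1\ell\cdot y\Big)$$
on $\{\pm1\}^n$ has degree at most $d$, and takes values in $[-1,1]$ by Fact~\ref{fact:solid}. Its level one part is
$$g_y(x):=\frac1\ell\sum_{S\neq\emptyset}\big(1-\tfrac1\ell\big)^{|S|-1}\cdot\hat f(S)\cdot\sum_{j\in S}y_j\cdot\chi_{S\setminus\{j\}}(x),$$
so $|g_y(x)|\le d$ by Theorem~\ref{thm:infty}. Now fix $y$ and view $g_y$ as a function of $x$. It has degree at most $d$, so the induction hypothesis applies to $g_y/d$. For $|U|=\ell-1$, the bound $(1-1/\ell)^{\ell-1}\ge1/e$ gives
\begin{align}\label{eq:coef}
|\hat g_y(U)|\ge\frac{1}{e\ell}\cdot\Big|\sum_{j\notin U}y_j\cdot\hat f(U\cup\{j\})\Big|.
\end{align}
Each set of size $\ell$ can be written as $U\cup\{j\}$ with $j\notin U$ in $\ell$ ways. So, for uniform $Y\sim\{\pm1\}^n$,
\begin{align*}
\|\hat f_\ell\|_1
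&=\frac1\ell\sum_{|U|=\ell-1}\ \sum_{j\notin U}|\hat f(U\cup\{j\})|\\
&\le\frac{\sqrt{en}}{\ell}\cdot\E\Big[\sum_{|U|=\ell-1}\Big|\sum_{j\notin U}Y_j\cdot\hat f(U\cup\{j\})\Big|\Big]&&\text{Fact~\ref{fact:signs}}\\
&\le\sqrt{e^3n}\cdot\E\Big[\sum_{|U|=\ell-1}|\hat g_Y(U)|\Big]&&\text{by \eqref{eq:coef}}\\
&\le\sqrt{e^3n}\cdot d\cdot d^{\ell-1}\cdot(e^3n)^{\frac{\ell-2}{2}}&&\text{induction.}
\end{align*}
The last expression equals $d^\ell\cdot(e^3n)^{\frac{\ell-1}{2}}$.
\end{proof}

\section{Examples}\label{sec:examples}

The following examples are those of \cite[Proposition~2]{IRRRY}, where a rate of convergence is also given. The limit itself needs no computation.

\begin{prop}\label{prop:limit}
Let $p(t)=\sum_{j=0}^da_jt^j$ be a real polynomial with $|p|\le1$ on $[-1,1]$. Define $f^{(n)}:\{\pm1\}^n\to[-1,1]$ by $f^{(n)}(x):=p((x_1+\dotsb+x_n)/n)$. Then $f^{(n)}$ has degree at most $d$, and $f^{(n)}_\ell(1,\dotsc,1)\to a_\ell$ as $n\to\infty$ for every $0\le\ell\le d$.
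\end{prop}

\begin{proof}
Reducing with $x_j^2=1$ does not raise the degree. For $t\in[-1,1]$, let $Z_1,Z_2,\dotsc$ be independent signs of mean $t$. By the law of large numbers,
$$\sum_{j=0}^df^{(n)}_j(1,\dotsc,1)\cdot t^j=\E\Big[p\Big(\frac{Z_1+\dotsb+Z_n}{n}\Big)\Big]\longrightarrow p(t).$$
For polynomials of degree at most $d$, pointwise convergence on an interval implies convergence of the coefficients.
\end{proof}

With $p=T_k$, the proposition shows that the constant in Theorem~\ref{thm:infty} is the best one that does not depend on $n$. With general $p$, it turns Theorem~\ref{thm:infty} into Markov's inequality $|a_\ell|\le|C(k,\ell)|$. So every proof of Theorem~\ref{thm:infty} must either prove that inequality, as Section~\ref{sec:infty} does, or quote a result that implies it.

\end{document}
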